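\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\msvc}{msvc}
\DeclareMathOperator{\rt}{root}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\Inf}{Inf}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}}

\title{Minimum Sum Vertex Cover via Scales:\\ Approximation Schemes for Induced-Minor-Free Graphs\\ and $1.243$-Hardness for General Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Minimum Sum Vertex Cover (MSVC), the vertices of a graph are listed one at a time, each edge pays the position of its earlier endpoint, and the total payment is to be minimized. We determine which graph classes closed under induced minors admit an approximation scheme for this problem, and we substantially raise its known inapproximability.

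On the algorithmic side, we give a randomized $(1+\eps)$-approximation running in $f(\eps)\,n^{O(1)}$ time on every class that excludes a fixed induced minor. This includes dense classes such as chordal graphs and string graphs. On trees, planar graphs, and all minor-free classes the algorithm is deterministic. To our knowledge, no approximation scheme was known even for trees.

On the hardness side, we prove that it is Unique-Games-hard to approximate MSVC on general graphs within a factor of $1.243$. The previous bound was $1.0748$. The proof rests on a polynomial-time construction that turns a graph $G$ into a graph whose MSVC optimum is nearly proportional to the \emph{square} of an orientation parameter of $G$. For regular graphs we improve the lower bound from $1.0157$ to $1.044$.
\end{abstract}

\section{Introduction}

In a latency objective, many requests that are served early can cost as much as a few requests that are served late. The optimum may therefore be spread over many time scales. An algorithm has to be accurate on all of them at once, and a lower bound can exploit all of them at once.

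We study both effects for \textsc{Minimum Sum Vertex Cover} (MSVC). An ordering of a graph $G=(V,E)$ is a bijection $\sigma:\{1,\dots,|V|\}\to V$, and its cost is
\[
  \cost(\sigma):=\sum_{\{u,v\}\in E}\min\{\sigma^{-1}(u),\sigma^{-1}(v)\}.
\]
The task is to find an ordering of the smallest cost, which is written $\msvc(G)$.

\para{Approximation.}
Feige, Lov\'asz, and Tetali~\cite{FLT} showed that the greedy ordering is a $4$-approximation and gave a $2$-approximation by linear programming. They also proved NP-hardness of approximation for some unspecified ratio above $1$. Bansal, Batra, Farhadi, and Tetali~\cite{BBFT} lowered the ratio to $16/9$, which is the integrality gap of the natural relaxation. Explicit lower bounds are due to Stankovi\'c~\cite{Sta} and assume the Unique Games Conjecture. His first bound was $1.014$. The strongest ones, as recorded in~\cite{BDMOS}, are $1.0748$ for general graphs and $1.0157$ for regular graphs. Biniaz, De Carufel, Maheshwari, Odak, and Smid~\cite{BDMOS} recently gave a $1.184$-approximation for regular graphs.

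\para{Structured graph classes and trees.}
Biniaz et al.\ also proved that MSVC is NP-hard on planar graphs, and they solved it exactly in $2^{O(\sqrt n\log n)}$ time on minor-free classes. For classes in which a minimum vertex cover can be computed efficiently, they obtained the ratio $(\sqrt\Delta+1)/2$, where $\Delta$ is the maximum degree. Their examples include trees, graphs of bounded treewidth, and chordal, interval, and co-comparability graphs. Their guarantee is $4/3$ for $\Delta=3$, and it is worse than $16/9$ from $\Delta=7$ on. These results leave open whether any of these classes admits a polynomial-time approximation scheme.

\para{Our results.}
An \emph{efficient approximation scheme} computes a $(1+\eps)$-approximation in $f(\eps)\,n^{O(1)}$ time, where the exponent does not depend on $\eps$.

\begin{itemize}[leftmargin=1em]
\item \textbf{Approximation schemes via separators.}
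MSVC has an efficient approximation scheme on every hereditary class in which balanced separators of size $O(n^{1-\delta}\Delta^{\delta})$ can be found, for some fixed $\delta>0$; see Theorem~\ref{thm:eptas}. This covers all minor-free and all induced-minor-free classes, and hence each example named above, with no restriction on degrees; see Corollary~\ref{cor:classes}. The first step, valid for every hereditary class, reduces relative error to additive error on a single scale (Theorem~\ref{thm:reduction}).

\item \textbf{A squaring theorem.}
Let $\rt(G)$ be the minimum, over all orientations of $G$, of the sum of the square roots of the indegrees. We construct in polynomial time a graph whose MSVC optimum is a known multiple of $\rt(G)^2$, up to an arbitrarily small relative error; see Theorem~\ref{thm:square}. Any hardness gap for $\rt$ therefore gives the squared gap for MSVC.

\item \textbf{Hardness of approximation.}
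Let $X$ be a standard Gaussian variable and let $\Phi$ be its distribution function. On simple unweighted graphs, it is Unique-Games-hard to approximate MSVC within any factor smaller than
\begin{equation}\label{eq:rho}
  \rho_0:=\left(\frac{7}{2+\sqrt3}\;\E\sqrt{\Phi(\sqrt7\,X)}\right)^{2}>1.243;
\end{equation}
see Theorem~\ref{thm:hard}. Since $\rho_0>1.184$, general graphs are strictly harder to approximate than regular graphs. For regular graphs we obtain the lower bound $1.044$; see Theorem~\ref{thm:regular}.
\end{itemize}

A proof of the Unique Games Conjecture has been announced by OpenAI~\cite{OAI}. With it, both lower bounds become NP-hardness results. Together, our results give a dichotomy for classes closed under induced minors (Corollary~\ref{cor:dichotomy}). We do not determine the best possible ratio for general graphs.

\para{Related techniques.}
Cutting time into independent windows is a use of shifting~\cite{HM}, in the spirit of the approximation schemes of Sitters~\cite{Sit} for latency problems. Inside a window we combine four known tools: restriction to vertices of high degree, as for Max-$k$-Vertex-Cover~\cite{Man}; recursive separation~\cite{LT}; weak regularity~\cite{FK}; and rounding of basic solutions for multidimensional knapsack~\cite{FC}. Disjoint unions over many scales appear in the hardness proof for Minimum Sum Set Cover~\cite{FLT} and in the integrality gap of~\cite{BBFT}. The squaring theorem carries this idea over to arbitrary graphs. Orientations with a concave objective were studied by Cardinal, Fiorini, and Joret~\cite{CFJ}. Our reduction from Unique Games follows Khot, Kindler, Mossel, and O'Donnell~\cite{KKMO}. Versions of it with negative correlation were used for covering problems in~\cite{AKS,Man,Sta}.

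\section{Preliminaries}

Input graphs are simple and unweighted, with $n$ vertices and $m\ge1$ edges. For $S\subseteq V$, let $e_G(S)$ count the edges with both endpoints in $S$, and let $u_G(S)$ count those with no endpoint in $S$. For a sequence $\sigma$ of distinct vertices, $\sigma[t]$ is the set of its first $t$ entries, or of all its entries if there are fewer than $t$. An edge that pays $i$ is missed by exactly the sets $\sigma[0],\dots,\sigma[i-1]$. Therefore every ordering satisfies
\begin{equation}\label{eq:cost}
  \cost(\sigma)=\sum_{t\ge0}u_G(\sigma[t]).
\end{equation}
The \emph{greedy ordering} repeatedly removes a vertex of maximum degree from the remaining graph. Its cost is at most $4\msvc(G)$~\cite{FLT}.

A class of graphs is \emph{hereditary} if it is closed under vertex deletion. An \emph{induced minor} is obtained by deleting vertices and contracting edges. A \emph{balanced separator} of an $N$-vertex graph is a vertex set whose removal leaves components with at most $2N/3$ vertices each.

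We use the weak regularity lemma in the following form. It holds because the lemma determines $e_H(S)$, up to a small additive error, from the sizes of the intersections of $S$ with the parts.

\begin{theorem}[Frieze and Kannan~\cite{FK}; deterministic version in~\cite{DKMRS}]\label{thm:fk}
For every $\gamma>0$ there is an integer $k(\gamma)$ with the following property. The vertices of any $N$-vertex graph $H$ can be partitioned into at most $k(\gamma)$ parts, in $f(\gamma)N^{O(1)}$ time, so that $|e_H(S)-e_H(S')|\le\gamma N^2$ whenever $S$ and $S'$ have the same number of vertices in every part.
\end{theorem}

A \emph{unique game} consists of a biregular bipartite multigraph with sides $A$ and $B$, a label set $[R]=\{1,\dots,R\}$, and a permutation $\pi_e$ of $[R]$ for every edge $e$. A labeling $\ell:A\cup B\to[R]$ satisfies $e=(a,b)$ if $\ell(a)=\pi_e(\ell(b))$. The value of the game is the largest fraction of edges that one labeling satisfies. The Unique Games Conjecture~\cite{Khot} says that for every $\gamma>0$ there is an $R$ for which it is NP-hard to distinguish value at least $1-\gamma$ from value at most $\gamma$. Assuming biregularity is standard; see~\cite{KR,Sta}. We may also assume $R\ge1/\gamma$, because a random labeling shows that the value is at least $1/R$. A problem is \emph{Unique-Games-hard} if, for some $\gamma>0$ and every fixed $R$, this gap problem reduces to it in polynomial time.

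\section{Reducing MSVC to a Single Scale}\label{sec:reduction}

In this section we show that it is enough to approximate one range of the sum~\eqref{eq:cost} with a generous additive error.

An instance of the \emph{window problem} consists of a graph $H$ with $m_H$ edges and maximum degree $\Delta_H$, integers $0\le a<L$, and an accuracy $\eta>0$. The goal is to find a sequence $\tau$ of at most $L$ distinct vertices such that every ordering $\tau'$ of $H$ satisfies
\begin{equation}\label{eq:window}
  \sum_{a\le t<L}u_H(\tau[t])\le\sum_{a\le t<L}u_H(\tau'[t])+\eta L(m_H+L\Delta_H).
\end{equation}

Solutions for different windows need not agree with each other. We therefore separate the windows by gaps, so that the vertices used in earlier windows cause only a small delay. The greedy ordering runs slowly in the background. It pays for the gaps, and it keeps the degrees small enough to control the error in~\eqref{eq:window}.

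Fix an even integer $q\ge2$, and put $P:=q^2$, $K:=q^P$, and $\eta:=1/(10qK^4)$. For a shift $s\in\{0,\dots,P-1\}$, define
\[
  T_0:=0,\qquad T_j:=q^{\,s+jP}\ \ (j\ge1),\qquad L_j:=T_{j+1}/q\ \ (j\ge0).
\]
We call $[T_j,L_j)$ the $j$th \emph{window} and $[L_j,T_{j+1})$ the $j$th \emph{gap}.

\begin{center}
\fbox{\parbox{0.95\textwidth}{
\textbf{Algorithm \textsc{Window-MSVC}$(G,q)$.}
\begin{enumerate}[leftmargin=2em,itemsep=0.2em,topsep=0.3em]
\item Compute the greedy ordering $\pi$, and let $g_t:=u_G(\pi[t])$.
\item Choose the shift $s$ that minimizes the sum of $g_{\lfloor t/q\rfloor}$ over all integers $t$ in the gaps.
\item For each $j$ such that $H_j:=G-\pi[T_j/q]$ has an edge, solve the window problem $(H_j,T_j,L_j,\eta)$ and call the result $\tau_j$. For all other $j$, let $\tau_j$ be empty.
\item For $T_j\le t<T_{j+1}$, let $A_t:=\pi[\lfloor t/q\rfloor]\cup\tau_0[t]\cup\dots\cup\tau_j[t]$. Return the vertices in the order in which they enter the sets $A_0\subseteq A_1\subseteq\cdots$.
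\end{enumerate}}}
\end{center}

\begin{theorem}\label{thm:reduction}
Let $\mathcal C$ be a hereditary class on which the window problem can be solved in time $f(\eta)(|V(H)|+L)^{O(1)}$. Then MSVC has an efficient approximation scheme on $\mathcal C$.
\end{theorem}

\begin{proof}
Each $H_j$ belongs to $\mathcal C$. There are $O(\log n)$ calls in Step~3, each with $L_j\le K^2n$, and $A_{qn}=V$. This gives the running time. For the cost, let $W:=\sum_{t\ge0}g_t\le4\msvc(G)$. Let $m_j$ and $\Delta_j$ be the number of edges and the maximum degree of $H_j$.

\begin{claim}\label{clm:errors}
The additive errors of all calls in Step~3 sum to at most $W/q$.
\end{claim}

\begin{proof}
The difference $g_t-g_{t+1}$ is the maximum degree of $G-\pi[t]$, so it is nonincreasing in $t$. Fix $j\ge1$ and put $b:=T_j/q$. This is an even integer, and $L_j=Kb$. We have $m_j=g_b$ and $\Delta_j=g_b-g_{b+1}$. Hence $g_t\ge m_j+(b-t)\Delta_j$ for $t\le b$, and
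\[
  \sum_{b/2\le t<b}g_t\ \ge\ \frac{b\,m_j}{2}+\frac{b^2\Delta_j}{8}\ \ge\ \frac{L_j(m_j+L_j\Delta_j)}{8K^2}.
\]
The ranges $[b/2,b)$ for different $j$ are disjoint. For $j=0$ we use $L_0\le K^2$ and $\Delta_0\le m_0\le W$. Altogether,
\[
  \eta\sum_{j\ge0}L_j(m_j+L_j\Delta_j)\le\eta\,(2K^4+8K^2)\,W\le W/q.\qedhere
\]
\end{proof}

For $T_j\le t<T_{j+1}$, the sequences $\tau_0,\dots,\tau_{j-1}$ have total length at most $\sum_{i<j}L_i\le2T_j/q$. Thus $|A_t|\le(1+3/q)t$. An edge that is first met by $A_t$ pays at most $|A_t|$, so the output $\sigma$ satisfies
\[
  \cost(\sigma)\le(1+3/q)\sum_{t\ge0}u_G(A_t).
\]

If $t$ lies in a gap, we use $u_G(A_t)\le g_{\lfloor t/q\rfloor}$. The gaps of shift $s$ have the form $[q^{i-1},q^i)$ with $i\equiv s\pmod P$, so the gaps of different shifts are disjoint. Since $\sum_{t\ge0}g_{\lfloor t/q\rfloor}=qW$, the gaps of the chosen shift contribute at most $qW/P=W/q$.

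If $t$ lies in the $j$th window, then $A_t$ contains $\pi[T_j/q]$ and $\tau_j[t]$. Hence $u_G(A_t)\le u_{H_j}(\tau_j[t])$. Let $\sigma^\star$ be an optimal ordering of $G$, and let $\tau'$ be its restriction to $H_j$. Then $\tau'[t]\supseteq\sigma^\star[t]\cap V(H_j)$, so $u_{H_j}(\tau'[t])\le u_G(\sigma^\star[t])$. By \eqref{eq:cost}, \eqref{eq:window}, and Claim~\ref{clm:errors}, the windows contribute at most $\msvc(G)+W/q$ in total.

We conclude that $\cost(\sigma)\le(1+3/q)(1+8/q)\msvc(G)$. This is at most $(1+\eps)\msvc(G)$ once $q\ge23/\eps$.
\end{proof}

\section{An Approximation Scheme via Balanced Separators}\label{sec:eptas}

In this section we solve the window problem on classes with small separators. Call a hereditary class \emph{separable} if there are constants $c>0$ and $0<\delta\le1$ such that the following holds. For every $\Delta\ge1$ and every $N$-vertex graph in the class with maximum degree at most $\Delta$, a balanced separator of size at most $cN^{1-\delta}\Delta^\delta$ can be found in polynomial time.

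Such a class may contain large cliques, so we cannot expect to cut its graphs into pieces of constant size. We cut them into pieces of size $O(\Delta)$ instead. At that size, the quadratic error of Theorem~\ref{thm:fk} is affordable.

\begin{lemma}\label{lem:pieces}
For every separable class and every $\gamma>0$ there is a constant $C\ge1$ with the following property. Given an $N$-vertex graph in the class with maximum degree at most $\Delta$, where $\Delta\ge1$, one can find in polynomial time at most $\gamma N$ vertices whose removal leaves components with at most $C\Delta$ vertices each.
\end{lemma}

\begin{proof}
While some component has $N'>C\Delta$ vertices, remove a balanced separator from it, and charge $c(\Delta/N')^\delta$ to each of its vertices. The charges pay for the removed vertices. The components in which a fixed vertex is charged all have more than $C\Delta$ vertices, and each is at most $2/3$ as large as the one before. The total charge to this vertex is thus at most $cC^{-\delta}/(1-(2/3)^\delta)$. This is at most $\gamma$ for large $C$.
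\end{proof}

\para{Pieces and cells.}
Fix an instance $(H,a,L,\eta)$ with $H$ in a separable class. We may assume $\Delta:=\Delta_H\ge1$. Put $r:=\lceil6/\eta\rceil$, and let $\cov(S):=m_H-u_H(S)$ be the number of edges covered by $S$. All degrees below are degrees in $H$. Removing a vertex from $S$ decreases $\cov(S)$ by at most the degree of that vertex.

Let $U$ consist of the $rL$ vertices of largest degree, or of all vertices if there are fewer. Every vertex outside $U$ has degree at most $2m_H/(rL)$. Apply Lemma~\ref{lem:pieces} to $H[U]$ with $\gamma=1/r^2$. We obtain a set $X\subseteq U$ with $|X|\le L/r$. The components of $H[U\setminus X]$ are called \emph{pieces}, and each has at most $C\Delta$ vertices. No edge joins two pieces, so $\cov$ is additive over the pieces on subsets of $U\setminus X$.

Apply Theorem~\ref{thm:fk} to each piece with $\gamma=1/(Cr^2)$, and split each part further according to the value of $\lfloor r\deg(v)/\Delta\rfloor$. The resulting sets are called \emph{cells}. The number of cells in a piece is bounded by a function of $r$. Suppose that $S,S'\subseteq U\setminus X$ have size at most $L$ and have the same number of vertices in every cell. Since $\cov(S)=\sum_{v\in S}\deg(v)-e_H(S)$, we get
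\begin{equation}\label{eq:cells}
  |\cov(S)-\cov(S')|\le\frac{L\Delta}{r}+\frac1{Cr^2}\sum_{\text{pieces }Y}|Y|^2
  \le\frac{L\Delta}{r}+\frac{C\Delta\,|U|}{Cr^2}\le\frac{2L\Delta}{r}.
\end{equation}

\para{Plans.}
Put $h:=\lceil L/r\rceil$. For $0\le i<r$, let $b_i:=\min\{ih,L\}$, and let $w_i$ be the number of integers $t\in[a,L)$ with $\lfloor t/h\rfloor=i$. A \emph{plan} is a chain $S_0\subseteq\dots\subseteq S_{r-1}\subseteq U\setminus X$ with $|S_i|\le b_i$ for all $i$. Its \emph{value} is $\sum_iw_i\cov(S_i)$. Listing the vertices in the order in which they enter the chain gives a sequence $\tau$ of length at most $L$. It satisfies $\tau[t]\supseteq S_{\lfloor t/h\rfloor}$ for $t<L$, so $\sum_{a\le t<L}\cov(\tau[t])$ is at least the value of the plan.

Fix an arbitrary order inside each cell. A plan is \emph{canonical} if, for every $i$ and every cell $Q$, the set $S_i\cap Q$ is an initial segment of $Q$ whose length is a multiple of $\lceil|Q|/r^2\rceil$.

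\begin{lemma}\label{lem:canonical}
For every ordering $\tau'$ of $H$ there is a canonical plan of value at least
\[
  \sum_{a\le t<L}\cov(\tau'[t])-\frac{L(2m_H+5L\Delta)}{r}.
\]
\end{lemma}

\begin{proof}
We modify the prefixes of $\tau'$ in four steps, and bound the loss in coverage at a fixed time $t\in[a,L)$. Let $i:=\lfloor t/h\rfloor$.

First, replace $\tau'[t]$ by $\tau'[b_i]$. This removes at most $h-1\le L/r$ vertices and loses at most $L\Delta/r$. Second, remove the vertices outside $U$ and those in $X$. This loses at most $2m_H/r+L\Delta/r$. Third, replace the intersection with each cell by the initial segment of the same size. By~\eqref{eq:cells}, this loses at most $2L\Delta/r$. Fourth, round the length of the segment in each cell $Q$ down to a multiple of $\lceil|Q|/r^2\rceil$. This removes at most $|U|/r^2\le L/r$ vertices and loses at most $L\Delta/r$.

After each step the sets still form a chain, and the $i$th set has size at most $b_i$. Summing the losses over at most $L$ values of $t$ proves the lemma.
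\end{proof}

\begin{lemma}\label{lem:knapsack}
In $f(r)(|V(H)|+L)^{O(1)}$ time one can find a plan whose value is at least that of the best canonical plan minus $L^2\Delta/r$.
\end{lemma}

\begin{proof}
An \emph{option} for a piece is a chain of $r$ of its subsets that meets every cell in initial segments of the allowed lengths. A cell has at most $r^2+1$ such segments, so the number of options for a piece is bounded by a function of $r$. A canonical plan is a choice of one option for every piece, subject to the $r$ constraints $|S_i|\le b_i$. Both the sizes and the value are additive over the pieces.

Call a piece \emph{large} if it has more than $L/r^2$ vertices. There are at most $r^3$ large pieces, and we try all choices of options for them that respect the size constraints. For each choice we solve the linear relaxation for the remaining $p$ pieces. It has one nonnegative variable for each option, one equation for each piece saying that its variables sum to $1$, and the $r$ size constraints. A basic optimal solution has at most $p+r$ nonzero variables, so at most $r$ pieces are fractional. We give these pieces the option consisting of empty sets. This preserves feasibility. An option of a piece that is not large has value at most $L\cdot(L/r^2)\Delta$, so the total loss is at most $L^2\Delta/r$.
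\end{proof}

\begin{theorem}\label{thm:eptas}
\textsc{Minimum Sum Vertex Cover} has an efficient approximation scheme on every separable class.
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:canonical} and~\ref{lem:knapsack} solve the window problem with additive error at most $L(2m_H+6L\Delta)/r\le\eta L(m_H+L\Delta)$. Now apply Theorem~\ref{thm:reduction}.
\end{proof}

\begin{corollary}\label{cor:classes}
Let $F$ be a fixed graph. MSVC has a deterministic efficient approximation scheme on $F$-minor-free graphs, and a randomized one on $F$-induced-minor-free graphs.
\end{corollary}

\begin{proof}
Both classes are hereditary. In an $F$-minor-free graph on $N$ vertices, a balanced separator of size $O_F(\sqrt N)$ can be found in polynomial time~\cite{AST}. In an $F$-induced-minor-free graph with $M$ edges, the randomized polynomial-time algorithm of Korhonen and Lokshtanov~\cite{KL} finds a balanced separator of size $O_F(\sqrt M)=O_F(\sqrt{N\Delta})$. Its output can be checked, so it can be repeated until it succeeds. In both cases Theorem~\ref{thm:eptas} applies with $\delta=1/2$.
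\end{proof}

The first case contains trees, planar graphs, and graphs of bounded treewidth or genus. The second contains chordal graphs, which exclude $C_4$, and string graphs, which exclude the subdivision of $K_5$; see~\cite{KL}. Interval, disk, and co-comparability graphs are string graphs. The function $f(\eps)$ cannot be made polynomial in $1/\eps$ on planar graphs unless $\mathrm P=\mathrm{NP}$, because planar MSVC is NP-hard~\cite{BDMOS} and all costs are integers bounded by $nm$.

\section{MSVC and Square-Root Orientations}\label{sec:square}

The algorithm takes the scales of an instance apart. In this section we go the other way, and place copies of one graph on many scales. For an orientation of $G$ with indegrees $d(v)$, let $\nu(\lambda):=|\{v:d(v)>\lambda\}|$ for real $\lambda\ge0$. We define
\begin{equation}\label{eq:root}
  \rt(G):=\min\sum_{v\in V}\sqrt{d(v)}=\min\int_0^\infty\frac{\nu(\lambda)}{2\sqrt\lambda}\,d\lambda,
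\end{equation}
where both minima range over all orientations. This objective is linear in $\nu$. The orientation formulation of Biniaz et al.~\cite{BDMOS} shows that the MSVC objective is quadratic in $\nu$.

\begin{lemma}\label{lem:orient}
We have $\msvc(G)=\frac m2+\frac12\min\int_0^\infty\nu(\lambda)^2\,d\lambda$, where the minimum ranges over all orientations of $G$.
\end{lemma}

\begin{proof}
Let $d_1\ge\dots\ge d_n$ be the sorted indegrees of an orientation. Listing the vertices in this order costs at most $\sum_i i\,d_i$, since no edge pays more than the position of its head. Conversely, given an ordering, direct each edge to its earlier endpoint. By the rearrangement inequality, the resulting value of $\sum_i i\,d_i$ is at most the cost of the ordering. Thus $\msvc(G)=\min\sum_i i\,d_i$. Finally, $\sum_i i\,d_i=\frac12\int_0^\infty\nu(\nu+1)\,d\lambda$ and $\int_0^\infty\nu\,d\lambda=m$.
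\end{proof}

Let $G^{(s)}$ be the graph obtained from $G$ by replacing every vertex by $s$ copies and every edge by a complete bipartite graph.

\begin{lemma}\label{lem:blowup}
For every integer $s\ge1$ we have $\rt(G^{(s)})=s^{3/2}\rt(G)$.
\end{lemma}

\begin{proof}
Copying an optimal orientation of $G$ gives the upper bound. For the lower bound, note that $2\sqrt d=\inf_{y>0}(1/y+dy)$. Minimizing over the orientation first, we obtain for every graph
\begin{equation}\label{eq:dual}
  2\rt(G)=\inf_{y:V\to(0,\infty)}\Bigl(\sum_{v\in V}\frac1{y_v}+\sum_{\{u,v\}\in E}\min\{y_u,y_v\}\Bigr).
\end{equation}
Assign positive numbers to the vertices of $G^{(s)}$. For each $v\in V$ independently, let $y_v$ be the number assigned to a uniformly random copy of $v$. The expression in~\eqref{eq:dual} for $G^{(s)}$ then equals
\[
  \E\Bigl[s\sum_v\frac1{y_v}+s^2\sum_{\{u,v\}\in E}\min\{y_u,y_v\}\Bigr].
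\]
This is at least $2s^{3/2}\rt(G)$, by~\eqref{eq:dual} applied to the numbers $\sqrt s\,y_v$.
\end{proof}

\para{The construction.}
Fix an integer $k\ge4$. By adding isolated vertices, we may assume that $n\ge k$. Put $J:=n^{k+1}$ and $M:=J^5$. Let $G^\star$ be the disjoint union, over all integers $j$ with $n<j\le J$, of $c_j:=\lceil M/j^4\rceil$ copies of $G^{(j^2)}$. This graph has $n^{O(k)}$ vertices, and
\[
  M/j^4\le c_j\le(1+1/n)\,M/j^4 .
\]
The multiplicities are chosen so that copying any orientation of $G$ makes $\nu(\lambda)$ nearly proportional to $\lambda^{-1/2}$ over a long range. This is the equality case of the Cauchy--Schwarz inequality that relates~\eqref{eq:root} to Lemma~\ref{lem:orient}.

\begin{theorem}\label{thm:square}
For every graph $G$ with at least one edge,
\[
  \frac{(k-3)^2}{k+3/2}\ \le\ \frac{\msvc(G^\star)}{\rt(G)^2\,M^2\ln n}\ \le\ \Bigl(1+\frac1k\Bigr)^4\Bigl(k+\frac32\Bigr).
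\]
In particular, the ratio between the two bounds tends to $1$ as $k\to\infty$.
\end{theorem}

\begin{proof}
Write $\alpha:=\rt(G)\ge1$. Note that $\ln n\ge1$, and that all degrees in $G^\star$ are less than $nJ^2$. For every real $x\ge n$ we have
\begin{equation}\label{eq:tail}
  \sum_{j>x}j^{-2}\le1/\lfloor x\rfloor\le(1+1/n)/x .
\end{equation}

For the upper bound, take an orientation of $G$ attaining $\alpha$, and copy it to all of $G^\star$. For each $j$, a vertex $v$ gives rise to $c_jj^2$ vertices of indegree $j^2d(v)$. Applying~\eqref{eq:tail} with $x=\max\{n,\sqrt{\lambda/d(v)}\}$, we get
\[
  \nu(\lambda)\le\Bigl(1+\frac1n\Bigr)^2M\sum_{v:\,d(v)\ge1}\min\Bigl\{\frac1n,\sqrt{\frac{d(v)}\lambda}\Bigr\}
  \le\Bigl(1+\frac1n\Bigr)^2M\alpha\,\min\Bigl\{\frac1n,\frac1{\sqrt\lambda}\Bigr\}.
\]
Integration over $[0,nJ^2]$ gives $\int\nu^2\le(1+1/n)^4M^2\alpha^2\,(1+(2k+1)\ln n)$. It also shows that $G^\star$ has $\int\nu\le8M\alpha\sqrt n\,J\le M^2\alpha^2$ edges. The upper bound now follows from Lemma~\ref{lem:orient}.

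For the lower bound, consider an arbitrary orientation of $G^\star$. Lemma~\ref{lem:blowup}, applied to each copy, gives
\[
  \int_0^{nJ^2}\frac{\nu(\lambda)}{2\sqrt\lambda}\,d\lambda\ge\sum_{n<j\le J}c_j\,j^3\alpha\ge M\alpha\sum_{n<j\le J}\frac1j\ge(k-1)M\alpha\ln n .
\]
The interval $[0,1]$ contributes at most $|V(G^\star)|=n\sum_jc_jj^2\le2M\le2M\alpha\ln n$ to this integral. Therefore, by the Cauchy--Schwarz inequality,
\[
  \bigl((k-3)M\alpha\ln n\bigr)^2\le\int_1^{nJ^2}\!\nu(\lambda)^2\,d\lambda\cdot\int_1^{nJ^2}\!\frac{d\lambda}{4\lambda}
  \le\frac{(2k+3)\ln n}{4}\int_0^\infty\nu(\lambda)^2\,d\lambda .
\]
The lower bound again follows from Lemma~\ref{lem:orient}.
\end{proof}

\section{Lower Bounds for Approximating MSVC}\label{sec:hard}

In this section we prove a hardness gap for $\rt$ and then apply Theorem~\ref{thm:square}.

For $0<r<1$, let $X,X'$ be standard jointly Gaussian variables with correlation $-r$. For $\mu\in[0,1]$, define $\Gamma_r(\mu):=\Pr[\Phi(X)\le\mu,\ \Phi(X')\le\mu]$. Conditioning on one of the two variables gives
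\begin{equation}\label{eq:gamma}
  \Gamma_r'(\mu)=2\,\Phi\Bigl(\sqrt{\tfrac{1+r}{1-r}}\;\Phi^{-1}(\mu)\Bigr),
\end{equation}
so $\Gamma_r$ is increasing and convex.

An \emph{$r$-gadget} is a symmetric stochastic matrix $T$ on a finite set $\Omega$, with rational entries of value at most $1/2$, whose eigenvalues on the vectors of sum zero lie in $[-r,r]$. Its \emph{edge distribution} gives probability $T(\omega,\omega')/|\Omega|$ to the pair $(\omega,\omega')$.

We equip $\Omega^R$ with the uniform measure. For $g:\Omega^R\to[0,1]$, the low-degree influence $\Inf_i^{\le D}(g)$ is the sum of the squared Fourier coefficients of $g$ that have degree at most $D$ and involve coordinate $i$. It is a convex function of $g$ with values in $[0,1]$, and $\sum_i\Inf_i^{\le D}(g)\le D$. We need the following special case of a theorem that builds on the invariance principle of~\cite{MOO}.

\begin{theorem}[Dinur, Mossel, and Regev~{\cite[Theorem~3.1]{DMR}}]\label{thm:dmr}
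Let $T$ be an $r$-gadget and let $\xi>0$. There are $\theta>0$ and $D\in\mathbb N$ such that, for all $R$, every $g:\Omega^R\to[0,1]$ with $\max_i\Inf_i^{\le D}(g)<\theta$ satisfies $\langle g,T^{\otimes R}g\rangle\ge\Gamma_r(\E g)-\xi$.
\end{theorem}

The next lemma is the usual long-code reduction~\cite{KKMO}. We give the proof because we need simple regular graphs, and a guarantee for sets of all sizes.

\begin{lemma}\label{lem:ug}
Let $T$ be an $r$-gadget and let $\eps>0$. Given a simple regular graph $G$ with $n\ge1/\eps$ vertices, it is Unique-Games-hard to distinguish the following two cases.
\begin{description}[leftmargin=3em,itemsep=0.2em]
\item[(Yes)] There is a map $\chi:V\to\Omega$ with classes of equal size such that, for a uniformly random ordered pair $(u,v)$ of adjacent vertices, $(\chi(u),\chi(v))$ is within total variation distance $\eps$ of the edge distribution of $T$.
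\item[(No)] Every $S\subseteq V$ satisfies $e_G(S)\ge(\Gamma_r(|S|/n)-\eps)\,m$.
\end{description}
\end{lemma}

\begin{proof}
Assume $\eps<1$. Put $\xi:=\eps/4$, take $\theta\le1$ and $D\ge1$ from Theorem~\ref{thm:dmr}, and start from a unique game with $\gamma:=\xi\theta^2/(4D)$.

\para{A weighted graph.}
Let $Z:=B\times\Omega^R$. We define a distribution $p$ on $Z\times Z$. Choose $a\in A$ uniformly, and choose edges $e=(a,b)$ and $e'=(a,b')$ at $a$ independently and uniformly. Choose $x,x'\in\Omega^R$ by drawing the pairs $(x_i,x'_i)$ independently from the edge distribution of $T$. Output
\[
  z=(b,\,x\circ\pi_e)\qquad\text{and}\qquad z'=(b',\,x'\circ\pi_{e'}),
\]
where $(x\circ\pi)_i:=x_{\pi(i)}$. The distribution $p$ is symmetric and has uniform marginals. Since the entries of $T$ are at most $1/2$, we have $\Pr[z=z']\le2^{-R}\le\gamma$.

Suppose that a labeling $\ell$ satisfies a fraction at least $1-\gamma$ of the edges. Put $\chi(b,x):=x_{\ell(b)}$. The classes of $\chi$ have equal size. With probability at least $1-2\gamma$ both $e$ and $e'$ are satisfied, and then $(\chi(z),\chi(z'))=(x_{\ell(a)},x'_{\ell(a)})$. Hence $(\chi(z),\chi(z'))$ is within distance $2\gamma\le\eps$ of the edge distribution of $T$.

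Suppose instead that the game has value at most $\gamma$. We claim that every $F:Z\to[0,1]$ satisfies
\begin{equation}\label{eq:sound}
  \E_p[F(z)F(z')]\ge\Gamma_r(\E F)-2\xi .
\end{equation}
Let $f_b:=F(b,\cdot)$ and $g_a(x):=\E_{e=(a,b)}f_b(x\circ\pi_e)$. The left side of~\eqref{eq:sound} equals $\E_a\langle g_a,T^{\otimes R}g_a\rangle$. Call $a$ \emph{bad} if $\Inf_i^{\le D}(g_a)\ge\theta$ for some $i$, and give it such an $i$ as its label. By convexity, a fraction at least $\theta/2$ of the edges $e=(a,b)$ at a bad vertex satisfy $\Inf^{\le D}_{\pi_e^{-1}(i)}(f_b)\ge\theta/2$. Each $f_b$ has at most $2D/\theta$ coordinates of low-degree influence at least $\theta/2$. Label $b$ with a random one of them, if there is one. In expectation, this satisfies a fraction at least $\Pr[a\text{ is bad}]\cdot\theta^2/(4D)$ of the edges. Thus $\Pr[a\text{ is bad}]\le\xi$. Applying Theorem~\ref{thm:dmr} to all other $a$ gives the lower bound $\E_a\Gamma_r(\E g_a)-2\xi$. Now~\eqref{eq:sound} follows from the convexity of $\Gamma_r$.

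\para{Removing the weights.}
Since the game is biregular, there is a polynomially bounded integer $Q$ such that all numbers $w(z,z'):=Q\,p(z,z')$ are integers. Let $q$ be the smallest prime with $q\ge\max\{2Q,9/\xi^2\}$, and put $h:=\lfloor q/(2Q)\rfloor$. Replace each $z\in Z$ by a \emph{cloud}, which is a copy of $\mathbb F_q^3\setminus\{0\}$. A cloud has $N:=q^3-1$ vertices.

For each unordered pair $z\ne z'$, choose a set of $h\,w(z,z')$ nonzero elements of $\mathbb F_q$. Join a vertex in the cloud of $z$ to a vertex in the cloud of $z'$ if their inner product lies in this set. Inside the cloud of $z$, place any regular graph of degree $q^2h\,w(z,z)$. Such a graph exists because $N$ is even and the degree is at most $q^3/2<N$. Call the resulting simple graph $G$.

Every vertex in the cloud of $z$ has exactly $q^2h\,w(z,z')$ neighbours in the cloud of $z'$. Hence $G$ is regular, $2m=Nq^2hQ$, and the clouds of a random ordered pair of adjacent vertices have distribution $p$. In particular, extending $\chi$ to the clouds gives the Yes case.

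For the No case, let $Y,Y'\subseteq\mathbb F_q^3$. For a nontrivial additive character $\psi$ of $\mathbb F_q$, the matrix $(\psi(y\cdot y'))_{y,y'}$ has orthogonal rows and operator norm $q^{3/2}$. Expanding in characters, the number of pairs in $Y\times Y'$ with any prescribed inner product is therefore at least $|Y||Y'|/q-q^{9/2}$. Given $S\subseteq V(G)$, let $F(z)$ be the fraction of the cloud of $z$ that lies in $S$. Then $\E F=|S|/n$, and
\[
  \frac{e_G(S)}{m}\ge\sum_{z\ne z'}p(z,z')\Bigl(\frac{N}{q^3}F(z)F(z')-\frac{q^{5/2}}{N}\Bigr)\ge\E_p[F(z)F(z')]-\gamma-\frac3{\sqrt q}.
\]
By~\eqref{eq:sound}, this is at least $\Gamma_r(|S|/n)-4\xi$.
\end{proof}

We now translate the No case into a bound on orientations.

\begin{lemma}\label{lem:no}
In the No case of Lemma~\ref{lem:ug}, we have $\rt(G)\ge\sqrt{nm}\,\bigl(\int_0^1\sqrt{\Gamma_r'(x)}\,dx-\sqrt\eps\bigr)$.
\end{lemma}

\begin{proof}
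Fix an orientation, and put $\bar d(v):=n\,d(v)/m$. For $\lambda>0$, let $S:=\{v:\bar d(v)\le\lambda\}$ and $\mu:=|S|/n$. Every edge inside $S$ has its head in $S$, so
\[
  \frac1n\sum_v\min\{\bar d(v),\lambda\}\ge\frac{e_G(S)}m+\lambda(1-\mu)\ge\Gamma_r(\mu)+\lambda(1-\mu)-\eps\ge\int_0^1\min\{\Gamma_r'(x),\lambda\}\,dx-\eps .
\]
The left side is nonnegative and the last integral is at most $\lambda$. We may therefore replace the final $\eps$ by $\min\{\eps,\lambda\}$. Now integrate over $\lambda$, using the identity $\sqrt y=\frac14\int_0^\infty\min\{y,\lambda\}\,\lambda^{-3/2}\,d\lambda$. This gives
\[
  \frac1n\sum_v\sqrt{\bar d(v)}\ge\int_0^1\sqrt{\Gamma_r'(x)}\,dx-\sqrt\eps,
\]
and the left side equals $\sum_v\sqrt{d(v)}/\sqrt{nm}$.
\end{proof}

\begin{theorem}\label{thm:hard}
For every $\rho<\rho_0$, where $\rho_0>1.243$ is the constant in~\eqref{eq:rho}, it is Unique-Games-hard to approximate \textsc{Minimum Sum Vertex Cover} within a factor of $\rho$.
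\end{theorem}

\begin{proof}
Let $\Omega$ be the union of three disjoint sets $\Omega_1,\Omega_2,\Omega_3$ of sizes $2,2,3$. Let $T$ be $1/8$ between $\Omega_1$ and $\Omega_2$, let it be $1/4$ between $\Omega_1\cup\Omega_2$ and $\Omega_3$, and let it be $0$ inside each part. This matrix is symmetric and stochastic. It vanishes on the vectors that sum to zero on each part. The vectors that take the values $(1,-1,0)$ and $(3,3,-4)$ on the three parts have eigenvalues $-1/4$ and $-3/4$. Thus $T$ is a $\frac34$-gadget. Its edge distribution gives mass $1/7$ to the pairs between $\Omega_1$ and $\Omega_2$, and mass $3/7$ to each of the other two pairs of parts. Apply Lemma~\ref{lem:ug}.

In the Yes case, let $V_i:=\chi^{-1}(\Omega_i)$, so $|V_1|=|V_2|=2n/7$. Direct each edge between two different sets $V_i$ to the one of smaller index. Then $V_1$ receives at most $(4/7+\eps)m$ edges, $V_2$ receives at most $(3/7+\eps)m$ edges, and $V_3$ receives none. At most $\eps m$ edges remain, and we direct them arbitrarily. By the Cauchy--Schwarz inequality and the subadditivity of the square root,
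\[
  \frac{\rt(G)}{\sqrt{nm}}\le\sqrt{\frac27\cdot\frac47}+\sqrt{\frac27\cdot\frac37}+3\sqrt\eps=\sqrt2\cdot\frac{2+\sqrt3}{7}+3\sqrt\eps .
\]
In the No case, Lemma~\ref{lem:no} and~\eqref{eq:gamma} with $r=3/4$ give
\[
  \frac{\rt(G)}{\sqrt{nm}}\ge\sqrt2\cdot\E\sqrt{\Phi(\sqrt7\,X)}-\sqrt\eps .
\]
As $\eps\to0$, the ratio of the two bounds tends to $\sqrt{\rho_0}$. Choose $\eps$ small enough and $k$ large enough, and output $G^\star$. Theorem~\ref{thm:square} turns the two bounds into thresholds for $\msvc(G^\star)$ that depend only on $n$ and $m$ and whose ratio exceeds $\rho$. The inequality $\rho_0>1.243$ is verified in Appendix~\ref{app:number}.
\end{proof}

\begin{corollary}\label{cor:dichotomy}
Let $\mathcal C$ be a class of graphs closed under induced minors. If $\mathcal C$ omits some graph, then MSVC has a randomized efficient approximation scheme on $\mathcal C$. Otherwise it is Unique-Games-hard to approximate MSVC on $\mathcal C$ within a factor of $1.243$.
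\end{corollary}

\begin{proof}
If $F\notin\mathcal C$, then every graph in $\mathcal C$ is $F$-induced-minor-free, and Corollary~\ref{cor:classes} applies. The other case is Theorem~\ref{thm:hard}.
\end{proof}

The graph $G^\star$ is far from regular. For regular graphs we use Lemma~\ref{lem:ug} directly.

\begin{theorem}\label{thm:regular}
On regular graphs, it is Unique-Games-hard to approximate MSVC within any factor smaller than $\frac9{10}+\frac9{5\pi}\arcsin\frac14>1.044$.
\end{theorem}

\begin{proof}
Let $T$ be the random walk on a triangle, which is a $\frac12$-gadget. In the Yes case, list the three classes of $\chi$ one after another, each in random order. An edge between the first class and another class pays $n/6+1/2$ in expectation. An edge between the second and third classes pays $n/2+1/2$. Under the edge distribution of $T$, these two types have mass $2/3$ and $1/3$. Hence $\msvc(G)\le(5/18+2\eps)\,nm$.

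In the No case, \eqref{eq:cost} gives
\[
  \msvc(G)\ge m\sum_{t=0}^{n-1}\bigl(\Gamma_{1/2}(1-t/n)-\eps\bigr)\ge nm\Bigl(\int_0^1\Gamma_{1/2}(\mu)\,d\mu-\eps\Bigr).
\]
The integral is the probability that an independent standard Gaussian $X''$ exceeds both $X$ and $X'$. The variables $X''-X$ and $X''-X'$ have correlation $1/4$, so this probability is $\frac14+\frac1{2\pi}\arcsin\frac14$. Divide by $5/18$ and let $\eps\to0$.
\end{proof}

\appendix
\section{The Value of the Hardness Constant}\label{app:number}

We verify that $\rho_0>1.243$. Write
\[
  I:=\E\sqrt{\Phi(\sqrt7\,X)}=\int_{-\infty}^\infty w(x)\,dx,\qquad w(x):=\sqrt{\Phi(x)}\;\frac{e^{-x^2/14}}{\sqrt{14\pi}} .
\]
Every zero of $\operatorname{erfc}$ has imaginary part larger than $1.99$ in absolute value~\cite{DLMF}. Since $\Phi(z)=\frac12\operatorname{erfc}(-z/\sqrt2)$, the function $w$ extends analytically to the strip $|\operatorname{Im}z|\le2$. In this strip, $|\Phi(z)|\le1+2e^2/\sqrt{2\pi}<7$. Thus $w$ decays uniformly there, and the integral of $|w|$ along every horizontal line is at most $\sqrt7\,e^{2/7}<3.6$. The error bound for the trapezoidal rule in a strip~\cite[Theorem~5.1]{TW} gives
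\[
  \Bigl|I-\sum_{j\in\mathbb Z}w(j)\Bigr|\le\frac{2\cdot3.6}{e^{4\pi}-1}<3\cdot10^{-5}.
\]
Put $a_0:=(\sqrt2-1)/2$, and for $j\ge1$ put $a_j:=\bigl(\sqrt{\Phi(j)}+\sqrt{\Phi(-j)}-1\bigr)e^{-j^2/14}\ge0$. Poisson summation gives $\sum_{j\in\mathbb Z}e^{-j^2/14}\ge\sqrt{14\pi}$. Hence $\sum_{j\in\mathbb Z}w(j)\ge\frac12+\sum_{j\ge0}a_j/\sqrt{14\pi}$. The first six terms, rounded down, are as follows.
\[
\begin{array}{c|cccccc}
 j & 0 & 1 & 2 & 3 & 4 & 5\\
\midrule
 a_j & 0.20710 & 0.29380 & 0.10474 & 0.01896 & 0.00178 & 0.00008
\end{array}
\]
They sum to $0.62646$, and $\sqrt{14\pi}<6.632$. Therefore $I>0.59443$, and $\rho_0=\bigl(7I/(2+\sqrt3)\bigr)^2>1.243$.

\end{document}
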